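\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}

\title{\bf Edge Universality for Inhomogeneous Random Matrices\\ from a Contracting Loop Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
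\maketitle

\begin{abstract}
Liu and Zou proved that the largest eigenvalues of an inhomogeneous random matrix with a finite-rank deformation have the same limit as those of the deformed GOE/GUE, provided that the variance profile satisfies a Short-to-Long Mixing condition. We give a short proof of their theorem under its original hypotheses. Integration by parts yields a linear equation for the joint moments of the entries of Chebyshev polynomials of the matrix. In an explicit weighted norm this equation is a contraction, and the GOE/GUE moments solve it up to a small error. Real, complex, sparse and non-Gaussian entries are treated together. The proof needs no ribbon graphs, no counting of paths or diagrams, and no local law.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Inhomogeneous random matrices}

The largest eigenvalues of a Wigner matrix fluctuate on the scale $N^{-2/3}$ according to the Tracy--Widom laws \cite{TW94,TW96,Sos99}. A finite-rank perturbation of critical strength deforms these laws, a phenomenon known as the BBP transition \cite{BBP05,Pec06,BV16}. Band matrices and randomly weighted graphs also have independent entries, but their variances are far from equal, and most of them may vanish. Liu and Zou \cite{LZ25} showed that the same edge statistics appear when the variances are the transition probabilities of a random walk that mixes, in a suitable sense, in time $o(N^{1/3})$.

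Their proof expands moments of Chebyshev polynomials in diagrams of all genera, estimates each diagram, and sums the estimates. Non-Gaussian entries require a second expansion. What is needed in the end is only that two families of moments are close, which suggests the following question.

\medskip
\noindent\textbf{Question.} \emph{Can the moments of an inhomogeneous matrix be compared with those of the GOE/GUE without computing either family?}
\medskip

We do so by showing that both families approximately solve one stable linear equation.

\subsection{Model and main results}

The two definitions below give the setting of \cite{LZ25}.

\begin{definition}[Deformed inhomogeneous matrices]\label{def:model}
Let $X=H+A$, where $H_{xy}=\sigma_{xy}W_{xy}$ for $x,y\in[N]$. The matrices $W$ and $A$ are both real symmetric or both complex Hermitian, and satisfy the following.
\begin{enumerate}[leftmargin=*,label=(A\arabic*)]
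\item \textbf{(Entries)} The variables $W_{xy}$, $x\le y$, are independent, and $W_{xy}$ has the same law as $-W_{xy}$. Off the diagonal, $\E|W_{xy}|^2=1$, and $\E W_{xy}^2=0$ in the complex case. The diagonal variance is $2$ in the real case and $1$ in the complex case. For some $\theta=\theta_N\ge1$,
\[
\E|W_{xy}|^{2j}\le\theta^{j-1}(2j-1)!!\qquad(j\ge2).
\]
\item \textbf{(Profile)} The deterministic array $(\sigma_{xy})$ is symmetric and nonnegative, and $P=(\sigma_{xy}^2)$ has row sums $1$. We write $p_j(x,y)=(P^j)_{xy}$.
\item \textbf{(Deformation)} $A=\sum_{i=1}^r a_i\mathbf q_i\mathbf q_i^*$ is deterministic, $r$ is fixed, and the $\mathbf q_i$ are orthonormal.
\end{enumerate}
The \emph{deformed GOE/GUE} is $\wt X=\wt H+A$, where $\wt H$ is the matrix of the same symmetry class with Gaussian entries and $\sigma_{xy}^2=1/N$. It satisfies (A1) with $\theta=4$.
\end{definition}

\begin{definition}[Short-to-Long Mixing]\label{def:mix}
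The profile is \emph{Short-to-Long Mixing} at time $t_N\in\mathbb N$ if there are constants $\gamma\ge1$ and $\delta\in(0,0.1)$ such that, for large $N$ and all $x,y$,
\begin{enumerate}[leftmargin=*,label=(B\arabic*)]
\item $\sum_{j=1}^{t_N}p_j(x,y)\le\gamma t_N/N$;
\item $|p_j(x,y)-1/N|\le\delta/N$ for every $j\ge t_N$.
\end{enumerate}
\end{definition}

Eigenvalues are listed in decreasing order, $\lambda_1\ge\lambda_2\ge\cdots$.

\begin{theorem}[{\bf Edge universality}, {\cite[Theorem 1.3]{LZ25}}]\label{thm:main}
Let $0\le q\le r$. Suppose that $a_i=1+\tau_iN^{-1/3}$ with $\tau_i\in\mathbb R$ for $i\le q$, and that $a_i\in(-1,1)$ for $i>q$. Suppose that \textup{(B1)} and \textup{(B2)} hold with $\theta t_N\ll N^{1/3}$. Then, for each fixed $k$, the vectors
\[
\big(N^{2/3}(\lambda_i(X)-2)\big)_{i\le k}
\qquad\text{and}\qquad
\big(N^{2/3}(\lambda_i(\wt X)-2)\big)_{i\le k}
\]
converge in distribution to the same limit.
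\end{theorem}

The profile and the moment parameter $\theta$ enter our proof through one number,
\begin{equation}\label{eq:eps}
\eps=N^{2/3}\big(\Delta+\theta\sigma_*^2\big),\qquad\text{where}\quad
\Delta=\max_{x,y}\sum_{j\ge1}\Big|p_j(x,y)-\frac1N\Big|,\quad
\sigma_*=\max_{x,y}\sigma_{xy}.
\end{equation}
Conditions (B1) and (B2) give $\eps=O(\theta t_NN^{-1/3})$; see Lemma~\ref{lem:mix}. Let $\mu_{\rm sc}$ be the semicircle law on $[-2,2]$. We call an $N$-dependent polynomial $f$ \emph{admissible} if
\[
\deg f=O(N^{1/3})\qquad\text{and}\qquad\int|f|\,d\mu_{\rm sc}=O(N^{-1}).
\]
Theorem~\ref{thm:main} will be deduced from the following comparison.

\begin{theorem}[{\bf Moment comparison}]\label{thm:moments}
Suppose that $\eps\to0$ and $\|A\|\le1+O(N^{-1/3})$. For fixed $s$ and admissible $f_1,\dots,f_s$,
\[
\E\prod_{i=1}^s\tr f_i(X)=O(1),\qquad
\E\prod_{i=1}^s\tr f_i(X)=\E\prod_{i=1}^s\tr f_i(\wt X)+O(\eps).
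\]
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only $\eps\to0$ and
\begin{equation}\label{eq:spikes}
a_i\ge-1,\qquad N^{1/3}(1-a_i)\to\omega_i\in(-\infty,+\infty]\qquad(i\le r).
\end{equation}
If the $a_i\in(-1,1)$ depend on $N$, then \eqref{eq:spikes} holds along subsequences, so the distance between the laws of the two vectors still tends to zero. The vectors $\mathbf q_i$ may be localized, and $\delta$ need not tend to zero.
\end{remark}

\begin{remark}
Theorem~\ref{thm:moments} is proved from first principles. To deduce Theorem~\ref{thm:main} we use standard facts on point processes and moment problems, and one result on random matrices: the description of the limit for the Gaussian matrix $\wt X$ by Bloemendal and Vir\'ag \cite{BV16}. It is stated in Appendix~\ref{app:gauss}.
\end{remark}

\subsection{Previous results}

\paragraph{The method of moments.}
Soshnikov \cite{Sos99} proved edge universality for Wigner matrices by counting closed paths. The use of Chebyshev polynomials of degree $N^{1/3}$ for this problem, and of their powers as test functions, is due to Feldheim and Sodin \cite{FS10} and Sodin \cite{Sod10}. We keep both ideas. Our last step is a version of the continuity arguments of \cite{Sod10,Sod14,LZ24}, for which we include a proof.

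\paragraph{Inhomogeneous matrices.}
The closest work is \cite{LZ25}. It combines the ribbon graph expansion of \cite{GLZ24}, the diagram counts of \cite{FS10,GLZ24}, and the non-backtracking expansion of Erd\H os and Knowles \cite{EK11}. The sequel \cite{LZ26} compares two general profiles, again through diagrams. Quantities close to both terms of \eqref{eq:eps} appear in its hypotheses, so the novelty of Theorem~\ref{thm:moments} lies in its proof. The grouping of consecutive factors $A$ in Section~\ref{sec:mixed} is also taken from \cite{GLZ24,LZ25}.

\paragraph{Loop equations.}
We use the cumulant expansion of \cite{KKP96}; see \cite{HK17,LS18} for its complex form and its use at the edge. For Gaussian matrices, loop equations correspond to Tutte's recursion for maps \cite{Tut68}, and Khorunzhiy \cite{Kho08} used such recursions to bound high moments. Loop equations for the Stieltjes transform enter the proof of edge universality for regular graphs \cite{HMY24}, and Bourgade and Huang \cite{BH26} showed that they characterize the Airy point process. We need no such characterization, because for Chebyshev coefficients of bounded degree uniqueness follows from a contraction estimate. Our norm, with a radius that varies with the degree, is modelled on those used for the abstract Cauchy--Kovalevskaya theorem and the Boltzmann hierarchy \cite{Nis77,Uka01}.

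\subsection{Key contributions}

\begin{enumerate}[leftmargin=*]
\item \textbf{A contraction replaces the sum over diagrams.} Integration by parts changes a product of entries in three main ways. It moves two equal indices by one step of the walk, adds one factor, or deletes two factors. After the first operation is iterated, the other two form a contraction (Proposition~\ref{prop:contract}). This one estimate gives both the moment bound and the comparison.
\item \textbf{No separate non-Gaussian theory is needed.} All cumulants of order four and higher are error terms in the same norm (Proposition~\ref{prop:loop}). This replaces the non-backtracking expansion and the analysis of tails and coupled edges in \cite[Section 5]{LZ25}.
\item \textbf{The deformation is added at the end.} The norm controls matrix elements between arbitrary unit vectors, so $A$ is handled by a geometric series (Section~\ref{sec:mixed}).
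\end{enumerate}

\subsection{Structure of this paper}

Section~\ref{sec:loop} derives the loop equation and Section~\ref{sec:analysis} proves its stability. Theorems~\ref{thm:moments} and~\ref{thm:main} are proved in Sections~\ref{sec:mixed} and~\ref{sec:edge}. Appendix~\ref{app:gauss} contains a tail bound for the Gaussian limit.

\medskip
\noindent\textbf{Notation.} The Chebyshev polynomials are given by $T_n(\cos\vartheta)=\cos n\vartheta$ and $U_n(\cos\vartheta)=\sin((n+1)\vartheta)/\sin\vartheta$. We put $\iota=1$ in the real case and $\iota=0$ in the complex case. A tilde marks the GOE/GUE version of any object. By allowing $a_i=0$ we may assume $r\ge1$. Throughout, $\eps\to0$ and $N$ is large. Constants $C$ and those implied by $O(\cdot)$ may depend on fixed parameters such as $r$, $s$ and the number $K$ below. They never depend on $N$, on the degree $n$, or on the monomial under consideration.

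\section{The loop equation for Chebyshev moments}\label{sec:loop}

\subsection{Monomials and weights}

Fix $K\ge1$ and put $L=\lceil KN^{1/3}\rceil$. Since $\sigma_*^2\ge1/N$,
\begin{equation}\label{eq:scales}
N\le L^3\le8K^3N,\qquad L^2\Delta+L^2\theta\sigma_*^2+L^{-1}=O(\eps),\qquad\wt\eps\le4\eps.
\end{equation}
Consider the formal power series
\[
R(z)=\big((1+z^2)I-zH\big)^{-1}=\sum_{n\ge0}z^nU_n(H/2),\qquad g(z)=R(z)-I.
\]
All series, in any number of variables, are taken \emph{modulo terms of total degree greater than $L$}. For a scalar series $\phi$ and $n\le L$, let $|\phi|_n$ be the sum of the moduli of its coefficients of total degree at most $n$.

A \emph{monomial} is an ordered formal product
\[
\Gamma=g_{x_1y_1}(z_1)\cdots g_{x_ky_k}(z_k),\qquad k\ge0,
\]
where the variables $z_i$ need not be distinct. The $i$th factor has a left and a right \emph{end}, with \emph{labels} $x_i$ and $y_i$. We write $d_v$ for the number of ends with label $v$, so that $\sum_vd_v=2k$. An \emph{expression} is a finite sum $\mathcal E=\sum_ic_iz^{\mathbf m_i}\Gamma_i$, where $c_i\in\mathbb C$ and $z^{\mathbf m_i}$ is a product of $|\mathbf m_i|$ variables. Its expectation, taken coefficient by coefficient, is a series denoted by $M(\mathcal E)$. Since $g$ has no constant term, monomials with more than $L$ factors contribute nothing and may be discarded.

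\begin{definition}[Weights]
Put $\rho=1/(200r)$ and $\kappa=16K^3/\rho^2$. For $0\le n\le L$ let
\begin{equation}\label{eq:weight}
w_n(\Gamma)=\Big(\frac\rho L\Big)^{k}e^{(k+\kappa)n/L}\prod_v\sqrt{d_v!},
\qquad
w_n(\mathcal E)=\sum_i|c_i|\,w_{n-|\mathbf m_i|}(\Gamma_i),
\end{equation}
with $w_n=0$ for $n<0$. For $\Phi\in\{M,\wt M,M-\wt M\}$ define
\[
\|\Phi\|=\sup_{\Gamma}\max_{0\le n\le L}\frac{|\Phi(\Gamma)|_n}{w_n(\Gamma)}.
\]
\end{definition}

Up to the names of the variables, only finitely many monomials matter, so $\|\Phi\|<\infty$. For every expression, $|\Phi(\mathcal E)|_n\le\|\Phi\|\,w_n(\mathcal E)$. Our aim is to show that $\|M\|\le1$ and $\|M-\wt M\|=O(\eps)$.

In \eqref{eq:weight}, $1/L$ is the size we expect of one factor, and $\sqrt{d_v!}$ is roughly the number of ways to pair the ends at $v$. The exponential will produce the contraction. We use the following rules throughout.
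\begin{itemize}[leftmargin=*,itemsep=0pt]
\item Multiplication by a variable does not increase the weight.
\item Apart from its labels, each factor contributes a number between $\rho/L$ and $e\rho/L$.
\item Adding two ends with label $v$ multiplies $\sqrt{d_v!}$ by at most $d_v+2$. Removing two divides it by at least $d_v-1$.
\end{itemize}
Also, $p_j(x,v)\le\sigma_*^2$ for $j\ge1$. Hence, when $k\le L$,
\begin{equation}\label{eq:three}
\sum_vp_j(x,v)(d_v+2)\le2+2L\sigma_*^2\le3.
\end{equation}

\subsection{Integration by parts}

Let $\partial_{ab}=\partial/\partial H_{ab}$, where the $N^2$ entries are regarded as separate variables. Then $\partial_{ab}R_{cd}=zR_{ca}R_{bd}$.

\begin{lemma}[Cumulant expansion]\label{lem:cum}
For all $x,u$ there are numbers $c_{jm}$ with $\sum_m|c_{jm}|\le(C\theta\sigma_*^2)^j$ such that, for every polynomial $F$ in the entries,
\[
\E[H_{xu}F]=\sigma_{xu}^2\,\E\Big[(\partial_{ux}+\iota\partial_{xu})F+\sum_{j\ge1}\sum_{m=0}^{2j+1}c_{jm}\,\partial_{xu}^{\,m}\partial_{ux}^{\,2j+1-m}F\Big].
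\]
\end{lemma}

\begin{proof}
Assume $\sigma_{xu}>0$. For $x\ne u$ let $\psi(s,t)=\log\E\exp(sH_{xu}+tH_{ux})$. The identity
\[
\E[H_{xu}F]=\E\big[(\partial_s\psi)(\partial_{xu},\partial_{ux})F\big]
\]
holds for $F=\exp(sH_{xu}+tH_{ux})$ with $s,t$ small. It follows for all polynomials by comparing Taylor coefficients and using independence. The function $\psi$ is even, with quadratic part $\sigma_{xu}^2(st+\iota(s^2+t^2)/2)$. For $|s|,|t|\le(16\theta\sigma_{xu}^2)^{-1/2}$, (A1) gives
\[
\big|\E e^{sH_{xu}+tH_{ux}}-1\big|\le\sum_{j\ge1}\frac{2\theta^{j-1}(2j-1)!!}{(4\theta)^{j}(2j)!}=\frac2\theta(e^{1/8}-1)\le\frac1{2\theta},
\]
so $|\psi|\le1/\theta$ there. By Cauchy's estimate, each coefficient of $\psi$ of degree $2j+2$ has modulus at most $16\sigma_{xu}^2(16\theta\sigma_*^2)^j$, which proves the claim. For $x=u$ use $\psi(s)=\log\E e^{sH_{xx}}$, whose quadratic part is $(1+\iota)\sigma_{xx}^2s^2/2$.
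\end{proof}

Let $\Gamma=g_{xy}(z)F$ be a monomial with $1\le k\le L$ factors, where $F=\prod_{i=2}^kg_{x_iy_i}(z_i)$. Let $F_i$ be $F$ with the factor of index $i$ omitted. Write $R=R(z)$, $g=g(z)$ and $R^i=R(z_i)$. The first derivatives in Lemma~\ref{lem:cum} will produce
\begin{equation}\label{eq:Fu}
\mathcal F_u=z^2\big(g_{uu}R_{xy}+\iota R_{ux}R_{uy}\big)F+\sum_{i=2}^kzz_i\,R_{uy}\big(R^i_{x_iu}R^i_{xy_i}+\iota R^i_{x_ix}R^i_{uy_i}\big)F_i .
\end{equation}

\begin{definition}[The three operations]
The left end of the first factor of $\Gamma$ is its \emph{root}. A \emph{partner} is any other end $\alpha$ with label $x$; in the complex case it must be a right end. Let $z_\alpha$ be the variable of the factor containing $\alpha$.
\begin{enumerate}[leftmargin=*,label=(\roman*),itemsep=0pt]
\item \textbf{Transport.} $\Gamma^\alpha_u$ is $\Gamma$ with the root and $\alpha$ both relabelled $u$.
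\item \textbf{Deletion.} If $\alpha$ lies in a factor of index $i\ge2$ whose other end has label $y$, put $\Gamma^\alpha_\circ=F_i$. Otherwise put $\Gamma^\alpha_\circ=0$.
\item \textbf{Branching.} $\sB_u\Gamma$ is \eqref{eq:Fu} with every $R$ replaced by the corresponding $g$, and $\sB\Gamma=\sum_u\sigma_{xu}^2\sB_u\Gamma$.
\end{enumerate}
\end{definition}

The expression $\sB_u\Gamma$ has at most $2k$ terms. Each has $k+1$ factors, and its labels are those of $\Gamma$ together with two copies of $u$. By \eqref{eq:three},
\begin{equation}\label{eq:B}
w_n(\sB_u\Gamma)\le\frac{2e\rho k}L(d_u+2)\,w_n(\Gamma),\qquad
w_n(\sB\Gamma)\le\frac{17\rho k}L\,w_n(\Gamma).
\end{equation}

\begin{proposition}[Loop equation]\label{prop:loop}
With the sum taken over all partners $\alpha$,
\begin{equation}\label{eq:loop}
M(\Gamma)=M(\sB\Gamma)+\sum_\alpha zz_\alpha\,M\Big(\sum_u\sigma_{xu}^2\Gamma^\alpha_u+\sigma_{xy}^2\Gamma^\alpha_\circ\Big)+M(\mathcal E),
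\end{equation}
where $\mathcal E$ is an expression satisfying $w_n(\mathcal E)\le C\eps\,(k/L+\one_{d_x>2})\,w_n(\Gamma)$ for all $n\le L$.
\end{proposition}

\begin{proof}
\textbf{Step 1: An exact identity.} Since $g=zHR-z^2R$,
\[
M(\Gamma)=z\sum_u\E[H_{xu}R_{uy}F]-z^2\,\E[R_{xy}F].
\]
Apply Lemma~\ref{lem:cum} to each coefficient. We have $z\,\partial_{ux}R_{uy}=z^2(1+g_{uu})R_{xy}$. As $\sum_u\sigma_{xu}^2=1$, the summand $1$ cancels the last term of the display. What remains is
\[
M(\Gamma)=\sum_u\sigma_{xu}^2M(\mathcal F_u)+M(\mathcal H),
\]
where $\mathcal H$ collects the derivatives of $R_{uy}F$ of order at least three.

\medskip
\textbf{Step 2: The first derivatives.} In \eqref{eq:Fu} write every entry of $R$ or $R^i$ as a Kronecker delta plus an entry of $g$. We speak of an $x$-delta if it comes from $R_{xy}$, $R^i_{xy_i}$ or $R^i_{x_ix}$, and of a $u$-delta otherwise. The terms with no delta give $\sB\Gamma$. Those with only an $x$-delta give the transport terms of \eqref{eq:loop}, and those with three deltas give the deletion terms.

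Every other term contains a $u$-delta. This removes the sum over $u$ and leaves a coefficient at most $\sigma_*^2$. There are three kinds of such terms.
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item One $u$-delta only: at most $4k$ terms, each with $k$ factors and the same labels as $\Gamma$.
\item One $u$-delta and one $x$-delta: at most $2(d_x-1)$ terms, each having lost one factor and two labels $x$.
\item Two $u$-deltas only: at most $d_y-1$ terms, each having lost one factor and two labels $y$.
\end{itemize}
Their total weight is at most $\sigma_*^2(4k+3L/\rho)\,w_n(\Gamma)\le C\eps L^{-1}w_n(\Gamma)$.

\medskip
\textbf{Step 3: The cost of a derivative.} We say that an operation \emph{costs} $c$ if it multiplies weights by at most $c$. The formula
\[
\partial_{ab}\,g_{x_iy_i}=z_i(\delta_{x_ia}+g_{x_ia})(\delta_{by_i}+g_{by_i})
\]
splits $\partial_{ab}$ as $\partial^-+\partial^0+\partial^+$, according to the change in the number of factors. Consider a monomial with $l\le L$ factors in which the labels $a,b$ occur $m_a,m_b$ times, and put $h=\sqrt{(m_a+2)(m_b+2)}$. The following holds whether or not $a=b$.
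\begin{itemize}[leftmargin=*,itemsep=0pt]
\item $\partial^-$ deletes a factor $g_{ab}$. It has at most $\min(m_a,m_b)$ terms, each of relative weight $O(L/h)$, so it costs $O(L)$.
\item $\partial^0$ changes one label from $a$ to $b$, or from $b$ to $a$. The first change gives at most $m_a$ terms, each of relative weight at most $\sqrt{(m_b+1)/m_a}$, and the second is symmetric. So $\partial^0$ costs $O(h)$.
\item $\partial^+$ adds a factor and the labels $a,b$. It has $l$ terms and costs $O(hl/L)$.
\end{itemize}
In particular every derivative costs $O(L)$. Now $\sum_{j\ge1}(C\theta\sigma_*^2)^j(CL)^{2j-2}=O(\eps L^{-2})$. To bound $\mathcal H$ it is therefore enough to prove
\begin{equation}\label{eq:third}
\sum_u\sigma_{xu}^2\,w_n\big(\partial^3(R_{uy}F)\big)\le C\big(kL+L^2\one_{d_x>2}\big)\,w_n(\Gamma),
\end{equation}
where $\partial^3$ is any product of three derivatives chosen from $\partial_{xu}$ and $\partial_{ux}$.

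\medskip
\textbf{Step 4: Proof of \eqref{eq:third}.} During these three differentiations $l$ and $h$ are $O(k)$. Write $R_{uy}F=\delta_{uy}F+g_{uy}F$, and recall that $\sigma_*^2=O(L^{-2})$.

\emph{The term $\delta_{uy}F$.} We have $w_n(F)\le CLw_n(\Gamma)$. Three operations $\partial^-$ cost $O(L^3)$, and they give zero unless $F$ contains three labels $x$. Every other triple costs $O(kL^2)$. The contribution is at most $C\sigma_*^2L(kL^2+L^3\one_{d_x>2})w_n(\Gamma)$, as required.

\emph{The terms $g_{uy}F$ with $d_u>0$.} Here $w_n(g_{uy}F)\le\sqrt{d_u+1}\,w_n(\Gamma)\le2d_uw_n(\Gamma)$. The contribution is at most $C\sigma_*^2kL^3w_n(\Gamma)$, as required.

\emph{The terms $g_{uy}F$ with $d_u=0$.} Here $w_n(g_{uy}F)=d_x^{-1/2}w_n(\Gamma)$, and $h=O(\sqrt{d_x})$ at each differentiation. Three operations $\partial^-$ give zero, since $u$ occurs only once. A triple with at most one $\partial^-$ costs $O(Ld_x)=O(kL)$. Two $\partial^-$ and one $\partial^+$ cost $O(kL\sqrt{d_x})$. Two $\partial^-$ and one $\partial^0$ cost $O(L^2\sqrt{d_x})$. This last triple removes four ends with labels in $\{x,u\}$, and there are only $d_x$ such ends, so it gives zero unless $d_x\ge4$. Summing against $\sigma_{xu}^2$ finishes the proof of \eqref{eq:third}.
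\end{proof}

\section{Analysis of the loop equation}\label{sec:analysis}

\subsection{Upper bound estimates}

If we iterate the transport term, the root and its partner perform the random walk together. Accordingly, for $\Gamma$ as above, define
\[
\sT\Gamma=\Gamma+\sum_\alpha\sum_{j=1}^L(zz_\alpha)^j\sum_vp_j(x,v)\,\Gamma^\alpha_v,\qquad
\sD\Gamma=\sum_\alpha\sum_{j=1}^L(zz_\alpha)^jp_j(x,y)\,\Gamma^\alpha_\circ .
\]
Extend $\sB$ linearly to expressions, and put $\sS=\sB\sT+\sD$.

\begin{proposition}[Contraction]\label{prop:contract}
For every monomial $\Gamma$ with $1\le k\le L$ factors there is an expression $\mathcal R$ such that, for all $n\le L$,
\[
M(\Gamma)=M(\sS\Gamma)+M(\mathcal R),\qquad
w_n(\sS\Gamma)\le\tfrac12w_n(\Gamma),\qquad
w_n(\mathcal R)\le C\eps\,w_n(\Gamma).
\]
Consequently $\|M\|\le1$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The weight of $\sS\Gamma$.} If $\Gamma$ has no partner, the three displayed claims follow from \eqref{eq:B} and \eqref{eq:loop}. Otherwise let $d'_v=d_v-2\cdot\one_{v=x}$, which counts the labels that do not move, and let $\eta=e^{-2(k+\kappa)/L}$. By \eqref{eq:weight},
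\begin{equation}\label{eq:moved}
w_n\big((zz_\alpha)^j\Gamma^\alpha_v\big)\le\eta^j(d'_v+2)\frac{w_n(\Gamma)}{d_x-1},\qquad
w_n\big((zz_\alpha)^j\Gamma^\alpha_\circ\big)\le\eta^j\frac{L^2}{\rho^2}\,\frac{w_n(\Gamma)}{d_x-1}.
\end{equation}
There are at most $d_x-1$ partners, and $\sum_{j\ge1}\eta^j\le L/(2(k+\kappa))$. Hence \eqref{eq:three} and \eqref{eq:B} give
\begin{equation}\label{eq:T}
w_n(\sT\Gamma)\le\Big(1+\frac{3L}{2k}\Big)w_n(\Gamma)\le\frac{5L}{2k}\,w_n(\Gamma),\qquad
w_n(\sB\sT\Gamma)\le43\rho\,w_n(\Gamma).
\end{equation}
Thus the factor $1/k$ gained from the exponential weight pays for the $O(k)$ ways to branch. By the definitions of $\Delta$ and $\kappa$,
\[
w_n(\sD\Gamma)\le\frac{L^2}{\rho^2}\Big(\frac L{2\kappa N}+\Delta\Big)w_n(\Gamma)\le\Big(\frac14+C\eps\Big)w_n(\Gamma).
\]
Since $43\rho<1/4$, we obtain $w_n(\sS\Gamma)\le\frac12w_n(\Gamma)$.

\medskip
\textbf{Step 2: Iteration.} Apply \eqref{eq:loop} to $\Gamma^\alpha_v$, whose root label occurs $d'_v+2$ times. The end $\alpha$ is again a partner. Other partners exist only if $d'_v>0$. By \eqref{eq:three} and \eqref{eq:moved}, applied to $\Gamma^\alpha_v$, their terms have total weight at most $(3+\sigma_*^2L^2/\rho^2)w_n(\Gamma^\alpha_v)$. We move these terms into the error and get
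\begin{gather*}
M(\Gamma^\alpha_v)=M(\sB\Gamma^\alpha_v)+zz_\alpha M\Big(\sum_u\sigma_{vu}^2\Gamma^\alpha_u+\sigma_{vy}^2\Gamma^\alpha_\circ\Big)+M(\mathcal E^\alpha_v),\\
w_n(\mathcal E^\alpha_v)\le C\Big(\frac{\eps k}L+\one_{d'_v>0}\Big)w_n(\Gamma^\alpha_v).
\end{gather*}
Substitute this identity into the transport term of \eqref{eq:loop} $L$ times. The transport term that is left has degree greater than $L$. Hence $M(\Gamma)=M(\sS\Gamma)+M(\mathcal R)$, where
\[
\mathcal R=\mathcal E+\sum_\alpha\sum_{j=1}^L(zz_\alpha)^j\sum_vp_j(x,v)\,\mathcal E^\alpha_v.
\]
By \eqref{eq:moved},
\[
w_n(\mathcal R)\le C\eps\,w_n(\Gamma)+\frac{C\eps k}L\,w_n(\sT\Gamma)+Cw_n(\Gamma)\sum_{v:\,d'_v>0}(d'_v+2)\sum_{j=1}^Lp_j(x,v).
\]
The double sum is at most $6k(L/N+\Delta)=O(1/L)$. Together with \eqref{eq:scales} and \eqref{eq:T}, this gives $w_n(\mathcal R)\le C\eps\,w_n(\Gamma)$.

Finally, the empty monomial has expectation $1$ and weight at least $1$. Therefore $\|M\|\le\max\{1,(\frac12+C\eps)\|M\|\}$. As $\|M\|$ is finite, it is at most $1$.
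\end{proof}

\subsection{Comparison with the Gaussian ensembles}

\begin{proposition}\label{prop:compare}
$\|M-\wt M\|\le C\eps$.
\end{proposition}

\begin{proof}
Let $\Gamma$ have $1\le k\le L$ factors. Proposition~\ref{prop:contract} applies to both $H$ and $\wt H$, so $\|\wt M\|\le1$ and
\begin{equation}\label{eq:diff}
|(M-\wt M)(\Gamma)|_n\le\Big(\tfrac12\|M-\wt M\|+C\eps\Big)w_n(\Gamma)+\big|\wt M\big((\sS-\wt\sS)\Gamma\big)\big|_n .
\end{equation}
Write $\sS-\wt\sS=(\sD-\wt\sD)+(\sB-\wt\sB)\sT+\wt\sB(\sT-\wt\sT)$. Since $\wt p_j=1/N$, \eqref{eq:moved} shows that the first part contributes at most $\Delta(L/\rho)^2w_n(\Gamma)$.

For the other two parts we use the invariance of $\wt H$ under permutations of the labels. Fix a label $o$ that does not occur in $\Gamma$. Then $\wt M(\sB_u\Gamma)=\wt M(\sB_o\Gamma)$ when $d_u=0$, and $\wt M(\wt\sB\Gamma^\alpha_v)=\wt M(\wt\sB\Gamma^\alpha_o)$ when $d'_v=0$. Because $\sum_v(p_j(x,v)-1/N)=0$, it follows that
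\begin{align*}
\wt M\big((\sB-\wt\sB)\Gamma\big)&=\sum_{u:\,d_u>0}\Big(p_1(x,u)-\frac1N\Big)\wt M\big(\sB_u\Gamma-\sB_o\Gamma\big),\\
\wt M\big(\wt\sB(\sT-\wt\sT)\Gamma\big)&=\sum_\alpha\sum_{j=1}^L(zz_\alpha)^j\sum_{v:\,d'_v>0}\Big(p_j(x,v)-\frac1N\Big)\wt M\big(\wt\sB\Gamma^\alpha_v-\wt\sB\Gamma^\alpha_o\big).
\end{align*}
By \eqref{eq:B} and \eqref{eq:moved}, both series have $|\cdot|_n\le Ck\Delta\,w_n(\Gamma)$. Applying the first of these bounds to each monomial of $\sT\Gamma$ and using \eqref{eq:T}, we see that $(\sB-\wt\sB)\sT$ contributes at most $CL\Delta\,w_n(\Gamma)$.

The last term of \eqref{eq:diff} is thus at most $CL^2\Delta\,w_n(\Gamma)\le C\eps\,w_n(\Gamma)$. Since $M-\wt M$ vanishes on the empty monomial, $\|M-\wt M\|\le\frac12\|M-\wt M\|+C\eps$.
\end{proof}

\section{Asymptotic equivalence of mixed moments}\label{sec:mixed}

In this section $\Phi$ stands for $M$ or $M-\wt M$. We first pass from entries to general matrix elements.

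\begin{lemma}\label{lem:iso}
For all $k\ge0$ and all deterministic unit vectors $\mathbf v_1,\dots,\mathbf v_{2k}\in\mathbb C^N$,
\[
\Big|\Phi\Big(\prod_{i=1}^k\mathbf v_{2i-1}^*\,g(z_i)\,\mathbf v_{2i}\Big)\Big|_L\le e^\kappa\|\Phi\|\Big(\frac{8\rho}L\Big)^kk!\,.
\]
\end{lemma}

\begin{proof}
Expand the product into monomials. The laws of $H$ and $\wt H$ are invariant under conjugation by diagonal sign matrices, so only monomials with all $d_v$ even contribute. For these,
\[
\prod_v\sqrt{d_v!}\le2^{k/2}\prod_v(d_v-1)!!\,.
\]
The last product counts the pairings of the $2k$ ends in which paired ends have equal labels. Summing over the labels for each fixed pairing gives the bound
\[
e^\kappa\|\Phi\|\Big(\frac{\sqrt2\,e\rho}L\Big)^k\sum_{\text{pairings}}\ \prod_{\text{pairs }\{i,j\}}\ \sum_x|\mathbf v_i(x)||\mathbf v_j(x)|.
\]
Each inner sum is at most $1$, there are at most $2^kk!$ pairings, and $2\sqrt2\,e<8$.
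\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Choose $K$ so that $\sum_i\deg f_i\le L$, and put $Y(z)=\sum_{n\ge1}z^n\tr U_n(X/2)$. We claim that, for each fixed $s$,
\begin{equation}\label{eq:Y}
\big|\Phi\big(Y(z_1)\cdots Y(z_s)\big)\big|_L\le C\|\Phi\|L^{2s}.
\end{equation}

Let $\mathcal A=\sum_{m\ge1}z^mA^m=\sum_ib_i(z)\mathbf q_i\mathbf q_i^*$, where $b_i(z)=\sum_{m\ge1}(a_iz)^m$. In the identity
\[
\sum_{n\ge0}z^nU_n(X/2)=(R^{-1}-zA)^{-1}=\sum_{m\ge0}R\,(zAR)^m,
\]
substitute $R=I+g$ and group consecutive factors $zA$. This shows that $Y$ is the sum of the traces of all nonempty words in which the letters $g$ and $\mathcal A$ alternate.

Take a word with $k$ letters $g$ and $l$ letters $\mathcal A$, so that $|k-l|\le1$. Its trace is a sum of terms, each a product of $l$ series $b_i$ and $k$ matrix elements of $g$ between unit vectors. If $k\le l$, cyclicity of the trace gives at most $r^l$ terms. If $k=l+1$, we expand the trace in the standard basis and get at most $Nr^l$ terms. In either case there are at most $r^lL^{2+k-l}$.

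Now take $s$ words, with $k$ letters $g$ and $l$ letters $\mathcal A$ in total, so that $|k-l|\le s$. A product of $l$ series $b_i$, in any of the variables, has
\[
|\cdot|_L\le\max(1,\|A\|)^L\binom Ll\le\frac{CL^l}{l!}.
\]
The norm $|\cdot|_L$ is submultiplicative. By Lemma~\ref{lem:iso}, the $s$ words contribute at most
\[
r^lL^{2s+k-l}\cdot\frac{CL^l}{l!}\cdot\|\Phi\|\Big(\frac{8\rho}L\Big)^kk!\ \le\ C\|\Phi\|L^{2s}(k+1)^s(8\rho r)^k.
\]
For a given $k$ there are at most $(4k+4)^s$ choices of the words, and $8\rho r=1/25$. Summing over $k$ proves \eqref{eq:Y}.

The polynomials $U_n(\lambda/2)$ are orthonormal for $\mu_{\rm sc}$ and are bounded by $n+1$ on $[-2,2]$. So the coefficients of an admissible $f=\sum_n\hat f_nU_n(\lambda/2)$ satisfy $|\hat f_n|\le C(n+1)/N$. Thus
\[
\tr f(X)=N\hat f_0+\sum_{n\ge1}\hat f_n\tr U_n(X/2),\qquad N\hat f_0=O(1),\qquad\max_n|\hat f_n|=O(L^{-2}).
\]
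Multiply these expansions for $f_1,\dots,f_s$, and apply \eqref{eq:Y}, with distinct variables, to each subset of the $s$ traces. The two claims follow from $\|M\|\le1$ and $\|M-\wt M\|\le C\eps$.
\end{proof}

\section{Universality at the edge}\label{sec:edge}

\subsection{Mixing and the Gaussian limit}

\begin{lemma}\label{lem:mix}
Under \textup{(B1)} and \textup{(B2)}, $\sigma_*^2\le\gamma t_N/N$ and $\Delta\le(\gamma+2)t_N/N$. Hence $\eps=O(\theta t_NN^{-1/3})$.
\end{lemma}

\begin{proof}
Condition (B1) gives the first bound, and shows that the terms $j\le t_N$ contribute at most $(\gamma+1)t_N/N$ to $\Delta$. Let $J$ be the matrix with all entries $1/N$, so that $PJ=JP=J^2=J$. For $j>t_N$ write $j=j_1+\dots+j_m$, where $m=\lfloor j/t_N\rfloor$ and each $j_i\ge t_N$. By (B2), the entries of $P^j-J=\prod_i(P^{j_i}-J)$ have modulus at most $\delta^m/N$. These terms contribute at most $(t_N/N)\sum_{m\ge1}\delta^m\le t_N/N$.
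\end{proof}

The next lemma concerns only the deformed GOE/GUE. The convergence is the theorem of \cite{BV16}, and the bound is proved in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
Under \eqref{eq:spikes}, the sequence $(N^{2/3}(\lambda_i(\wt X)-2))_{i\ge1}$ converges in finite-dimensional distributions to a real sequence $\zeta_1\ge\zeta_2\ge\cdots$. There are a constant $c_0>0$ and a random variable $Z\ge0$ with $\E e^{c_0Z}<\infty$ such that $\zeta_i\le Z-c_0i^{2/3}$ for all $i$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:mix}, Theorem~\ref{thm:moments} applies. Put $\xi_i=N^{2/3}(\lambda_i(X)-2)$, $\Xi_N=\sum_i\delta_{\xi_i}$ and $\wt\Xi=\sum_i\delta_{\zeta_i}$. We regard these as point processes on $(-\infty,+\infty]$ with the vague topology, so that the half-lines $[-\ell,+\infty]$ are compact; see \cite{Kal17} for the general theory. Lemma~\ref{lem:gauss} gives $\wt\Xi_N\Rightarrow\wt\Xi$. In this topology the $k$ largest points depend continuously on the configuration at every configuration with infinitely many points. It therefore suffices to show that $\Xi_N\Rightarrow\wt\Xi$.

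\medskip
\textbf{Step 1: Test functions.} Fix $b>0$ and let $m=\lfloor bN^{1/3}\rfloor$. For $t\ge0$ put
\[
\chi(\lambda)=\frac{U_m(\lambda/2)}{m+1},\qquad
f_t(\lambda)=\chi(\lambda)^8\Big(\frac{\lambda+2}4\Big)^2\,T_{\lfloor tN^{1/3}\rfloor}(\lambda/2)^2 .
\]
Then $f_t\ge0$ on $\mathbb R$ and $f_t\ge1$ on $[2,\infty)$. The trigonometric formulas for $T_n$ and $U_n$ give, locally uniformly in $\xi\in\mathbb R$,
\[
f_t(2+N^{-2/3}\xi)\longrightarrow\varphi_t(\xi):=\Big(\frac{\sinh(b\sqrt\xi)}{b\sqrt\xi}\Big)^8\cosh^2(t\sqrt\xi).
\]
From $U_m^2=\sum_{j=0}^mU_{2j}$ we get $\int\chi^4d\mu_{\rm sc}=(m+1)^{-3}$. On $[-2,2]$ we have $|\chi|\le1$ and $(4-\lambda^2)\chi^2\le4(m+1)^{-2}$. Hence both $f_t$ and $N^{4/3}(\lambda-2)^2f_t$ are $O(\chi^4)$ on $[-2,2]$, and both are admissible. By Theorem~\ref{thm:moments}, for all fixed $b$, $t$ and $s$,
\begin{equation}\label{eq:tight}
\E\Big(\sum_i(1+\xi_i^2)\,f_t(\lambda_i)\Big)^s=O(1).
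\end{equation}

\medskip
\textbf{Step 2: Subsequential limits.} Given $\ell>0$, we have $\varphi_0>1/2$ on $[-\ell,0]$ when $b$ is small. So \eqref{eq:tight} bounds $\E\,\Xi_N([-\ell,\infty])$, and the sequence $\Xi_N$ is tight. Let $\Xi$ be a subsequential limit. It has no point at $+\infty$, because \eqref{eq:tight} also gives $\E\,\Xi_N([\ell,\infty])\le C\ell^{-2}$.

Now let $b$ be arbitrary, and insert into $\tr f_t(X)=\sum_if_t(\lambda_i)$ a continuous compactly supported cutoff in $\xi_i$, equal to $1$ on $[-\ell,\ell]$. By \eqref{eq:tight}, this changes the trace by $O(\ell^{-2})$ in every $L^p$ norm with $p<\infty$. The truncated traces converge jointly in law along the subsequence, and their moments are bounded. Letting $\ell\to\infty$ and using monotone convergence, we find that $\E\prod_j\tr f_{t_j}(X)\to\E\prod_j\Xi(\varphi_{t_j})$. The same argument applies to $\wt X$, so Theorem~\ref{thm:moments} yields
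\begin{equation}\label{eq:equal}
\E\prod_{j=1}^s\Xi(\varphi_{t_j})=\E\prod_{j=1}^s\wt\Xi(\varphi_{t_j})\qquad\text{for all }t_1,\dots,t_s\ge0.
\end{equation}

\medskip
\textbf{Step 3: Identification of the limit.} Let $\nu$ be the measure on $\mathbb R^s$ with density $\varphi_0^{\otimes s}$ with respect to the moment measure $\E\,\Xi^{\otimes s}$, and define $\wt\nu$ in the same way. For a standard normal variable $G$ and $h\ge0$,
\[
\E\cosh^2\big(G\sqrt{h\xi/2}\,\big)=\tfrac12(1+e^{h\xi})\qquad(\xi\in\mathbb R).
\]
Average \eqref{eq:equal} over $t_j=|G_j|\sqrt{h_j/2}$, with independent copies $G_j$ of $G$. All integrands are nonnegative, so Tonelli's theorem gives
\[
\int\prod_{j=1}^s(1+e^{h_jy_j})\,d\nu(y)=\int\prod_{j=1}^s(1+e^{h_jy_j})\,d\wt\nu(y)\qquad(h_j\ge0).
\]
Let $h=c_0/(4s)$ and $h_j\in[0,h]$. The function $(1+e^{h_j\xi})\varphi_0(\xi)$ is $O(e^{2h\xi})$ for $\xi\ge0$ and $O((1+|\xi|)^{-4})$ for $\xi\le0$. By Lemma~\ref{lem:gauss}, its sum over the points $\zeta_i$ is at most $C(1+Z)^{3/2}e^{2hZ}$. Both integrals above are therefore finite. Taking linear combinations in which some $h_j$ are set to zero, we see that the Laplace transforms of $\nu$ and $\wt\nu$ are finite and equal on $[0,h]^s$. Hence $\nu=\wt\nu$.

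Since $\varphi_0>0$ on $(-\pi^2/b^2,\infty)$ and $b$ is arbitrary, $\E\,\Xi^{\otimes s}=\E\,\wt\Xi^{\otimes s}$ for every $s$. So, for $0\le\phi\in C_c(\mathbb R)$, the nonnegative variables $\Xi(\phi)$ and $\wt\Xi(\phi)$ have the same moments $m_s$. By Lemma~\ref{lem:gauss},
\[
m_s\le C^s\,\E(1+Z)^{3s/2}\le(Cs)^{3s/2}.
\]
Thus $\sum_sm_s^{-1/(2s)}=\infty$, which is Carleman's condition for the moment problem on $[0,\infty)$. The two variables have the same law for every such $\phi$, so $\Xi$ and $\wt\Xi$ have the same Laplace functional, and hence the same law. This proves $\Xi_N\Rightarrow\wt\Xi$.\qed

\appendix

\section{A tail bound for the Gaussian limit}\label{app:gauss}

We use the following result, stated after conjugating $A$ to diagonal form. Here $\mathbb F$ is $\mathbb R$ or $\mathbb C$ according to the symmetry class, and $B$ is the $r\times r$ matrix Brownian motion whose unit-time increments are standard GOE/GUE matrices.

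\begin{theorem}[{\cite[Theorem 1.2 and the variational principle preceding it]{BV16}}]
Under \eqref{eq:spikes}, $(N^{2/3}(\lambda_i(\wt X)-2))_{i\ge1}$ converges in finite-dimensional distributions to $(\zeta_i)_{i\ge1}$, where $-\zeta_1\le-\zeta_2\le\cdots$ are the eigenvalues of $-\frac{d^2}{dx^2}+rx+\sqrt2B'_x$ on $L^2(\mathbb R_+,\mathbb F^r)$ with boundary conditions $f_i'(0)=\omega_if_i(0)$. They are the min--max values of the form
\[
\mathcal Q(f)=\int_0^\infty\big(|f'|^2+rx|f|^2\big)dx+\sum_{i:\,\omega_i<\infty}\omega_i|f_i(0)|^2+\sqrt2\int_0^\infty f^*\,dB\,f .
\]
The form is defined on those $f$ for which the first integral is finite and $f_i(0)=0$ whenever $\omega_i=\infty$. The last integral is defined pathwise by integration by parts.
\end{theorem}

\begin{proof}[Proof of the bound in Lemma~\ref{lem:gauss}]
We use a form estimate of the kind introduced in \cite{RRV11}. For $j\ge0$ let $I_j=[j,j+1]$ and
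\[
\beta_j=\sqrt2\,\sup_{x\in I_j}\|B_x-B_j\|+\max(0,-\omega_1,\dots,-\omega_r).
\]
These variables are identically distributed and have Gaussian tails. Integrate by parts on each $I_j$ against $B_x-B_j$, and use $\sup_{I_j}|f|^2\le\int_{I_j}(|f|^2+2|f||f'|)$. The sum of the last two terms of $\mathcal Q(f)$ is then at least
\[
-\sum_j\beta_j\int_{I_j}\big(|f|^2+4|f||f'|\big)\ \ge\ -\frac12\int_0^\infty|f'|^2-\sum_j(\beta_j+8\beta_j^2)\int_{I_j}|f|^2 .
\]
With $Z=\sup_j(\beta_j+8\beta_j^2-j/2)\ge0$, this gives
\[
\mathcal Q(f)\ge\frac12\int_0^\infty\big(|f'|^2+x|f|^2\big)dx-Z\int_0^\infty|f|^2dx.
\]
The first integral on the right is the form of $r$ copies of the Airy operator with Neumann boundary condition. The eigenvalues of that operator are the moduli of the zeros of $\mathrm{Ai}'$, and the $i$th of them is at least a positive constant times $i^{2/3}$. The min--max principle gives $-\zeta_i\ge c_0i^{2/3}-Z$. After decreasing $c_0$ if necessary,
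\[
\E e^{c_0Z}\le\sum_{j\ge0}e^{-c_0j/2}\,\E e^{c_0(\beta_0+8\beta_0^2)}<\infty.\qedhere
\]
\end{proof}

\end{document}
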